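\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\zz}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\can}{\mathsf{can}}
\newcommand{\matr}[1]{\mathbb{M}_{#1}}
\newcommand{\bBr}{\overline{\mathsf{Br}}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}
\DeclareMathOperator{\Br}{\mathsf{Br}}
\DeclareMathOperator{\Dec}{\mathsf{Dec}}
\DeclareMathOperator{\N}{\mathsf{N}}
\DeclareMathOperator{\Z}{\mathsf{Z}}
\DeclareMathOperator{\Gal}{\mathsf{Gal}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{thm}
\newtheorem*{mt}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
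\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Decomposability and odd degree extensions]{Total decomposability of involutions does not descend in odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
Given a separable polynomial $f$ over a field of characteristic not~$2$, we construct a division algebra with involution that becomes a tensor product of quaternion algebras with involution, under an extension of the constants, exactly when $f$ acquires a root. The type of the involution can be prescribed, and the capacity can be any power of $2$ from $64$ on. Thus total decomposability can be gained over a cubic extension. In contrast with capacity four, it cannot be characterised in these capacities by Pfister forms or by cohomological invariants. The same holds for the descent of quaternion algebras along multiquadratic extensions of degree at least~$16$.

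\smallskip\noindent
\emph{Classification (MSC 2020):} 11E04, 11E72, 12G05, 16K20, 16K50, 16W10
\end{abstract}

\maketitle

\section{Introduction}

Tensor products of quaternion algebras with involution are the noncommutative counterparts of Pfister forms; see \cite{BPQ} and \cite{Bec}. A quadratic form of dimension $2^n$ is similar to a Pfister form exactly when its successive cohomological invariants of degree less than $n$ vanish. A basic problem on algebras with involution is to find invariants that recognise the tensor products in the same way. Becher, Grenier-Boley and Tignol \cite{BGT} solved it for all algebras with involution of capacity four, by attaching to each of them a Pfister form that is hyperbolic exactly when the algebra with involution decomposes. We show that the general problem has a negative answer, for each of the three types of involution. The reason is that total decomposability can imitate the solvability of an arbitrary separable equation in one variable.

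We follow the terminology of \cite{BGT} and \cite{BOI}. The \emph{capacity} of an $F$-algebra with involution $(A,\s)$ is $\deg A$ if $\s$ is orthogonal or unitary, and $\frac12\deg A$ if $\s$ is symplectic. One calls $(A,\s)$ \emph{totally decomposable} if it is the tensor product over $F$ of its centre $(\Z(A),\s|_{\Z(A)})$ and of $F$-quaternion algebras with involutions of the first kind. For a regular field extension $F/k$ and any field extension $k'/k$, we write $Fk'$ for the field of fractions of $F\otimes_kk'$.

\begin{mt}
Let $k$ be a field of characteristic different from $2$, let $f\in k[T]$ be a nonconstant separable polynomial and let $n\geq 6$. Fix one of the types orthogonal, unitary or symplectic. There exist a finitely generated regular extension $F/k$ and an $F$-algebra with involution $(A,\s)$ of this type and of capacity $2^n$ such that, for every field extension $k'/k$:
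\begin{enumerate}[$(1)$]
\item $A_{Fk'}$ is a division algebra;
\item $(A,\s)_{Fk'}$ is totally decomposable if and only if $f$ has a root in $k'$.
\end{enumerate}
\end{mt}

An irreducible cubic $f$ gives an involution that is not totally decomposable but becomes so over a cubic extension. By Springer's theorem, the main theorem of \cite{BGT} therefore has no analogue in capacity $2^n\geq 64$. The product of an irreducible quadratic and an irreducible cubic polynomial gives an example that decomposes over extensions of coprime degrees. This rules out all criteria by cohomological invariants, including invariants that are defined only when earlier ones vanish, and invariants with values in Chow groups.

Let us compare this with the known cases. In capacity four the first criteria were found by Knus--Parimala--Sridharan \cite{KPS}, Karpenko--Qu\'eguiner \cite{KQ} and Garibaldi--Parimala--Tignol \cite{GPT}. For orthogonal involutions of degree $8$, the discriminant and the Clifford algebra decide the question \cite[(42.11)]{BOI}, and Garibaldi \cite{Gar} introduced an invariant of degree three for its study in degree~$16$. For orthogonal involutions on algebras of index at most $2$, Becher \cite{Bec} gave a criterion in every degree. None of these criteria can be affected by an extension of odd degree. Neither can hyperbolicity or isomorphism of involutions, by Bayer-Fluckiger--Lenstra \cite{BL}. For isotropy, see the survey \cite{BQ} and the recent result of Nokhodkar \cite{Nok} on Galois extensions. To our knowledge, no failure of descent in odd degree was known for total decomposability.

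The Main Theorem rests on a result about quaternion algebras, which is of interest in itself. Given a multiquadratic extension $L'/L$, when is an $L'$-quaternion algebra extended from an $L$-quaternion algebra? For $[L':L]=2$ the obstruction is the corestriction, by a theorem of Albert. For $[L':L]=4$ one further invariant, of degree three, suffices; see Qu\'eguiner-Mathieu--Tignol \cite{QT}, where the contributions of Sivatski and of Laghribi--Lorenz \cite{LL} are also described. Barry \cite{Bar} obtained a similar criterion for biquaternion algebras over quadratic extensions and showed that it is insensitive to odd degree extensions. We prove in Theorem~\ref{T:descent} that no criterion of this sort exists for $[L':L]\geq 16$.

The idea is the following. We take a generic quaternion algebra $B$ over a multiquadratic extension, equipped with one descent for each root of $f$, and we suppose that $B$ has a descent over the ground field. In Section~\ref{S:brauer} we explain how to evaluate the Brauer class of this descent, modulo decomposable classes, at every point of the parameter space. On a suitable subvariety its value is a sum of contributions indexed by the roots of $f$. If no root is rational, Galois symmetry forces two different roots to contribute. Sections~\ref{S:symbols} and~\ref{S:conics} provide a point, defined over the function field of a product of two conics, at which such a sum is not the class of a quaternion algebra. These facts are combined in Section~\ref{S:descent}. In Section~\ref{S:involution} we realise $B$ as a factor of the residue algebra of a valued division algebra with involution, and in Section~\ref{S:final} we draw the consequences for invariants.

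Several of our tools are borrowed. Brauer classes modulo decomposable classes were studied in \cite{STW} and \cite{ELTW}, and their use for indecomposability goes back to Amitsur--Rowen--Tignol \cite{ART}. The idea of detecting them on a conic is Sivatski's \cite{Siv1,Siv2}. The computation in Section~\ref{S:conics} follows the $K$-theoretic approach to index reduction, as in \cite{MPW}, and Lemma~\ref{L:residue} is an armature argument in the sense of \cite{TW}.

\section{Brauer classes modulo decomposable classes}\label{S:brauer}

In this section we attach values to certain Brauer classes at all points of a smooth variety, including the points where they ramify, and we determine how these values behave on products.

Throughout, $k$ is a field of characteristic different from $2$, with separable closure $k_s$, and $r\geq4$ is an integer. With indeterminates $a_1,\dots,a_r$ we set
\[
\ka=k(a_1,\dots,a_r),\qquad M=\ka(\sqrt{a_1},\dots,\sqrt{a_r}),\qquad G=\Gal(M/\ka).
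\]
Let $R\subseteq\ka^\times/\ka^{\times2}$ be the subgroup generated by $a_1,\dots,a_r$. We regard $R$ as an $\mathbb F_2$-vector space and write it additively. In expressions such as $\sqrt\rho$, an element $\rho\in R$ stands for the corresponding square-free monomial.

A \emph{$\ka$-field} is a field extension of $\ka$. For a $\ka$-field $K$ we set $K_M=K\otimes_\ka M$, and we use the same notation for $\ka$-schemes. Let $\Br_2(K)$ be the $2$-torsion of the Brauer group, and let $\Dec(K)$ be the subgroup generated by the quaternion classes $(\rho,x)$ with $\rho\in R$ and $x\in K^\times$. We put
\[
\bBr(K)=\Br_2(K)/\Dec(K),\qquad \N(K)=\ker\bigl(\bBr(K)\to\Br(K_M)\bigr).
\]
An element of $\bBr(K)$ is a \emph{symbol} if it is represented by a $K$-quaternion algebra.

Let $v$ be a discrete valuation on $K$ that is trivial on $\ka$, with residue field $K'$. We use the residue homomorphism $\partial_v\colon\Br_2(K)\to K'^\times/K'^{\times2}$ and, for a uniformiser $\pi$, the specialisation homomorphism $s_\pi\colon\Br_2(K)\to\Br_2(K')$; see \cite[Chapters 6 and 7]{GS}. For units $u,w$ they satisfy
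\[
\partial_v(u,w\pi^j)=\overline u^{\,j}\qquad\text{and}\qquad s_\pi(u\pi^i,w\pi^j)=(\overline u,\overline w).
\]
More generally, let $\mathcal O\supseteq\ka$ be a regular local ring with field of fractions $K$ and residue field $K'$. A regular system of parameters determines a chain of discrete valuations, and we call the composite $s\colon\Br_2(K)\to\Br_2(K')$ of the corresponding maps $s_\pi$ a \emph{specialisation map}. It extends the reduction map on $\Br_2(\mathcal O)$, takes quaternion classes to quaternion classes, and takes $\Dec(K)$ into $\Dec(K')$.

\begin{lem}\label{L:kummer}
Let $v$ be as above and $\alpha\in\Br_2(K)$. If the image of $\alpha$ in $\Br(K_M)$ is unramified at the extensions of $v$, then $\partial_v\alpha$ lies in the image of $R$.
\end{lem}

\begin{proof}
The valuation $v$ is unramified in $K_M$. Hence $\partial_v\alpha$ becomes trivial over $K'(\sqrt{a_1},\dots,\sqrt{a_r})$, and Kummer theory gives the assertion.
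\end{proof}

Let $X$ be a smooth integral variety over a $\ka$-field $K$. We say that $\theta\in\bBr(K(X))$ is \emph{regular on $X$} if the residue of a representative of $\theta$ along each prime divisor of $X$ lies in the image of $R$. By Lemma~\ref{L:kummer} the choice of the representative does not matter. Moreover, $\theta$ is regular whenever its image in $\Br(K(X)_M)$ comes from $\Br(X_M)$. This applies to all elements of $\N(K(X))$.

\begin{prop}\label{P:value}
Let $\theta$ be regular on $X$ and let $x\in X$.
\begin{enumerate}[$(1)$]
\item There is an open neighbourhood $U$ of $x$ such that $\theta$ is represented by some $\alpha\in\Br_2(U)$.
\item The class $\theta(x)\in\bBr(K(x))$ of $\alpha(x)$ is the image of $\theta$ under any specialisation map at $x$. In particular it depends only on $\theta$, and it is a symbol if $\theta$ is a symbol.
\item If the image of $\theta$ in $\Br(K(X)_M)$ comes from $\beta\in\Br(X_M)$, then the image of $\theta(x)$ in $\Br(K(x)_M)$ is $\beta(x)$.
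\end{enumerate}
\end{prop}

\begin{proof}
Start with any representative $\alpha_0$. The local ring at $x$ is factorial. For each prime divisor $D$ through $x$ along which $\alpha_0$ ramifies, choose a local equation $\pi_D$ and an element $\rho_D\in R$ that maps to $\partial_D\alpha_0$. Then $\alpha=\alpha_0+\sum_D(\rho_D,\pi_D)$ is unramified along all prime divisors through $x$. Purity for the Brauer group \cite[\S3.7]{CTSk} yields $(1)$. For a specialisation map $s$ at $x$ we have $\alpha(x)=s(\alpha)$, which gives $(2)$. In $(3)$, the classes $\alpha$ and $\beta$ agree on $U_M$, since they agree at its generic points and $U_M$ is regular.
\end{proof}

By scalar extension we obtain a value $\theta(x)\in\bBr(L)$ for every $\ka$-field $L$ and every $\ka$-morphism $x\colon\operatorname{Spec}L\to X$. It is additive in $\theta$ and functorial in~$L$. If $\varphi\colon Y\to X$ is a $\ka$-morphism from an integral variety over a $\ka$-field, we write $\varphi^*\theta$ for the value at the generic point of $Y$. When $Y$ is smooth, $\varphi^*\theta$ is regular on $Y$ and
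\[
(\varphi^*\theta)(y)=\theta(\varphi(y))\qquad\text{for all points $y$ of $Y$}.
\]
Indeed, if $\alpha\in\Br_2(U)$ represents $\theta$ near $\varphi(y)$, then its pull-back to $\varphi^{-1}(U)$ represents $\varphi^*\theta$. For an inclusion $\varphi$ we also write $\theta|_Y$.

\begin{lem}\label{L:rational}
If $X$ is stably rational over $K$, then $\N(K)\to\N(K(X))$ is bijective.
\end{lem}

\begin{proof}
It suffices to treat an affine space $X$, over an arbitrary $\ka$-field. Evaluation at the origin shows injectivity. Let $\theta\in\N(K(X))$. The polynomial ring is factorial, so the correction made in the preceding proof can be made globally. Thus $\theta$ has a representative in $\Br_2(X)=\Br_2(K)$, and this class is split by $K_M$.
\end{proof}

The next statement is a variant of the additivity of algebraic Brauer groups on products, for which see \cite[\S6]{San}.

\begin{prop}\label{P:additive}
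Let $K$ be a $\ka$-field such that $K_M$ is a field. Let $X_1,\dots,X_m$ be smooth geometrically integral $K$-varieties that are rational over $K_M$. Let $X$ be their product and $x=(x_1,\dots,x_m)\in X(K)$. Denote by $p_j\colon X\to X_j$ the projection and by $\iota_j\colon X_j\to X$ the section whose other coordinates are those of~$x$. Then every $\theta\in\N(K(X))$ satisfies
\[
\theta=\theta(x)+\sum_{j=1}^mp_j^*\bigl(\iota_j^*\theta-\theta(x)\bigr).
\]
\end{prop}

\begin{proof}
The formula holds on each subgroup $p_j^*\N(K(X_j))$, so we need to show that these subgroups generate $\N(K(X))$. By induction we may take $m=2$.

Set $K'=K_M$, $S=K(X_1)\otimes_KK(X_2)$ and $S'=S\otimes_KK'$. By the rationality assumption, $S'$ arises from a polynomial ring over $K'$ in two sets of variables by inverting the nonzero polynomials in either set alone. Hence $S'$ is factorial and $S'^\times=K'(X_1)^\times\cdot K'(X_2)^\times$. Expand the elements of $K'(X_2)^\times$ as iterated Laurent series in local parameters at $x_2$ that are defined over $K$. The leading coefficient is a $G$-equivariant retraction onto $K'^\times$. If $U$ is its kernel, we have decompositions of $G$-modules
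\[
K'(X_2)^\times=K'^\times\times U\qquad\text{and}\qquad S'^\times=K'(X_1)^\times\times U.
\]
Hilbert's Theorem 90 now gives $H^1(G,S'^\times)=0$. Since $\Pic S'=0$, the Hochschild--Serre spectral sequence shows that $\Pic S=0$ and that the kernel of $\Br(S)\to\Br(S')$ is $H^2(G,S'^\times)$.

The ring $S$ is a localisation of the coordinate ring of a smooth affine variety, so it is factorial as well. As before, we can therefore represent $\theta\in\N(K(X))$ by a class $\alpha\in\Br_2(S)$. It is split by $K'(X)$, hence by $S'$. Thus
\[
\alpha\in H^2(G,K'(X_1)^\times)\oplus H^2(G,U).
\]
Both components of $\alpha$ are killed by $2$. The first comes from $\Br_2(K(X_1))$, the second comes from $\Br_2(K(X_2))$, and both are split by $M$.
\end{proof}

\section{Symbols on a product of two conics}\label{S:symbols}

In this section we give a numerical condition under which an element of $\N$ is not a symbol. We fix a $\ka$-field $K$ such that $K_M$ is a field. A \emph{curve} is a regular integral projective curve.

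Let $d\geq1$. We say that a curve $\Gamma$ over $K$ has \emph{level $d$} if the degree $[K(P):K]$ of every closed point $P$ is divisible by $d$, and is divisible by $2d$ whenever the map $R\to K(P)^\times/K(P)^{\times2}$ is not injective. Suppose that this holds and let $\eta\in\N(K(\Gamma))$ be represented by $\alpha$. By Lemma~\ref{L:kummer}, for each $P$ there is $\rho_P\in R$ with image $\partial_P\alpha$. We take $\rho_P=0$ when this residue is trivial, and we set
\[
\delta_d(\eta)=\sum_P\frac{[K(P):K]}{d}\,\rho_P\ \in R.
\]
At a point where $\rho_P$ is not determined by its image, the coefficient is even. Hence the sum does not depend on the lifts $\rho_P$ and is additive in $\alpha$. It vanishes for $\alpha=(\rho,g)$ with $\rho\in R$, because the divisor of $g$ has degree zero. So we have defined a homomorphism $\delta_d\colon\N(K(\Gamma))\to R$, which vanishes on classes with an unramified representative.

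Let $C_1,C_2$ be smooth projective conics over $K$, with associated quaternion algebras $D_1,D_2$. We call the pair $(C_1,C_2)$ \emph{admissible} if $D_1\otimes D_2$ is a division algebra over $K(\sqrt\rho)$ for every $\rho\in R$.

\begin{lem}\label{L:level}
Let $(C_1,C_2)$ be admissible. Then $C_1$ and $C_2$ have level $2$, and $C_1$ has level $2$ over $K(C_2)$. Every curve over $K$ with $K$-morphisms to both $C_1$ and $C_2$ has level $4$.
\end{lem}

\begin{proof}
Let $\rho\in R$. Neither $D_1$ nor $D_2$ is split by $K(\sqrt\rho)$. Nor is $D_1$ split by $K(\sqrt\rho)(C_2)$, since $D_1$ and $D_2$ are not isomorphic over $K(\sqrt\rho)$. This gives the first assertions. On a curve that maps to both conics, the residue field of a closed point splits $D_1\otimes D_2$. So its degree over any field $K(\sqrt\rho)$ that it contains is divisible by $4$.
\end{proof}

\begin{prop}\label{P:nosymbol}
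Let $(C_1,C_2)$ be admissible and let $\eta_i\in\N(K(C_i))$ for $i=1,2$. If $\delta_2(\eta_1)$ and $\delta_2(\eta_2)$ are linearly independent in $R$, then $\eta_1+\eta_2$ is not a symbol in $\bBr(K(C_1\times C_2))$.
\end{prop}

\begin{proof}
Suppose that $\theta=\eta_1+\eta_2$ is represented by a quaternion algebra $Q$. Put $L=K(C_2)$ and consider the conic $(C_1)_L$. The class $\eta_2$ is constant on it, and each closed point of $C_1$ extends to a closed point of $(C_1)_L$ of the same degree. Therefore $\delta_2(\theta)=\delta_2(\eta_1)\neq0$.

Computing $\delta_2(\theta)$ from $Q$, we find a closed point $P$ of $(C_1)_L$ with
\[
[L(P):L]\equiv2\bmod4\qquad\text{and}\qquad\partial_PQ\neq1.
\]
Being ramified at $P$, the algebra $Q$ has a presentation $(u,\pi)$ with a unit $u$ and a uniformiser $\pi$ at $P$. Then $s_\pi(Q)=(\overline u,1)=0$, so $\theta(P)=0$ by Proposition~\ref{P:value}.

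Let $\Gamma$ be the curve over $K$ with function field $L(P)$. The point $P$ determines $K$-morphisms $\varphi_i\colon\Gamma\to C_i$, and we have just shown that
\begin{equation}\label{E:zero}
\varphi_1^*\eta_1+\varphi_2^*\eta_2=0\quad\text{in }\N(K(\Gamma)).
\end{equation}
Let $d_i$ be the degree of $\varphi_i$, with $d_i=0$ if the image of $\varphi_i$ is a closed point. Then $d_2\equiv 2\bmod 4$. The curve $\Gamma$ has level $4$, and a divisor class of degree $2$ on $C_1$ pulls back to one of degree $2d_1$. So $d_1$ is even too. We claim that
\[
\delta_4(\varphi_i^*\eta_i)=\frac{d_i}{2}\,\delta_2(\eta_i).
\]
If $d_i=0$, then $\varphi_i^*\eta_i$ comes from a finite extension of $K$ and is unramified. Otherwise, let $\rho_y\in R$ lift the residue of $\eta_i$ at a closed point $y$ of $C_i$. At a point $x$ above $y$ with ramification index $e_x$, the residue of $\varphi_i^*\eta_i$ is the image of $e_x\rho_y$. The claim follows from $\sum_{x\mid y}e_x[K(x):K]=d_i[K(y):K]$.

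Applying $\delta_4$ to \eqref{E:zero} now gives $\delta_2(\eta_2)=\frac{d_1}2\delta_2(\eta_1)$, a contradiction.
\end{proof}

\section{Construction of the conics}\label{S:conics}

We now produce an admissible pair of conics on which independent values of $\delta_2$ are taken by quaternion algebras. This is the only place where the assumption $r\geq4$ is needed.

\begin{prop}\label{P:conics}
There exist a regular extension $K_0/\ka$, smooth projective conics $C_1,C_2$ over $K_0$ and quaternion algebras $Q_i$ over $K_0(C_i)$ such that, with $K=K_0\otimes_kk_s$:
\begin{enumerate}[$(1)$]
\item $Q_i$ is split by $K_0(C_i)_M$ for $i=1,2$;
\item $(C_1,C_2)$ is admissible over $K$;
\item the class of $Q_i$ in $\N(K(C_i))$ is mapped by $\delta_2$ to $a_i$ for $i=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take indeterminates $b_1,b_2,c_1,c_2$, and set $K_1=\ka(b_1,b_2,c_1,c_2)$ and $M_1=(K_1)_M$. Let $C_i$ be the conic with affine equation
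\[
c_iy^2=z^2+2b_iz+a_i.
\]
Its quaternion algebra is $D_i=(c_i,b_i^2-a_i)$. We put $Q_i=(c_i,z)$. Let $T_i$ be the conic of the $M_1$-quaternion algebra $\bigl(c_i,2(\sqrt{a_i}-b_i)\bigr)$. Using Weil restriction, we define
\[
Z=\Res_{M_1/K_1}(T_1)\times\Res_{M_1/K_1}(T_2)\qquad\text{and}\qquad K_0=K_1(Z).
\]

$(1)$ In $M_1(C_i)$ we have
\[
(z+\sqrt{a_i})^2-c_iy^2=2(\sqrt{a_i}-b_i)\,z.
\]
Hence $Q_i$ becomes isomorphic to $\bigl(c_i,2(\sqrt{a_i}-b_i)\bigr)$ over $M_1(C_i)$. The latter algebra is split by $(K_0)_M$, because $T_i$ has a point over this field.

$(2)$ The construction commutes with extensions of $k$, so we may assume that $k=k_s$. Let $\rho\in R$ and $K'=K_1(\sqrt\rho)\subseteq M_1$. The elements $b_1^2-a_1$ and $b_2^2-a_2$ are independent modulo squares in $M(b_1,b_2)$, and $c_1,c_2$ are indeterminates over this field. So $D=(D_1\otimes D_2)_{K'}$ remains a division algebra over $M_1$. We have to show that the index $m$ of $D$ over $K'(Z)$ is~$4$.

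Over $M_1$ the variety $Z$ is a product of conics indexed by $I=\{1,2\}\times G$. The factor with index $(i,g)$ is the conic of $\bigl(c_i,2(g(\sqrt{a_i})-b_i)\bigr)$, and $G$ permutes the factors by translation. Over a separable closure $\overline M_1$ each factor is a projective line. For $I'\subseteq I$, let $\mathcal O(-I')$ be the line bundle on $Z_{\overline M_1}$ of degree $-1$ on the factors in $I'$ and of degree $0$ on the others.

Intersecting the sheaf $D\otimes_{K'}\mathcal O_{Z_{K'}}$ with a minimal left ideal of $D_{K'(Z)}$, we obtain a coherent sheaf $\mathcal E$ of $D$-modules of rank $4m$ on $Z_{K'}$. In the Grothendieck group of $Z_{\overline M_1}$, the class of a point is $\prod_{j\in I}\bigl(1-[\mathcal O(-\{j\})]\bigr)$. Multiplying by $[\mathcal E]$ and taking Euler characteristics yields
\begin{equation}\label{E:euler}
4m=\sum_{I'\subseteq I}(-1)^{|I'|}\chi\bigl(\mathcal E\otimes\mathcal O(-I')\bigr).
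\end{equation}
The summands are constant on the orbits of $G'=\Gal(M_1/K')$. Each of them is divisible by $4$, since the cohomology groups are modules over $D_{\overline M_1}\simeq\matr4(\overline M_1)$. As $G'$ is a $2$-group, every orbit of length greater than $2$ contributes a multiple of $16$.

Let $I'$ belong to an orbit of length at most $2$. Its stabiliser $G''\subseteq G'$ has order at least $2^{r-2}\geq4$. For $i=1,2$ it therefore contains an element $h_i\neq1$ that fixes $\sqrt{a_i}$. The set $I'$ is a disjoint union of pairs $\{(i,g),(i,h_ig)\}$, and the two conics in such a pair are given by the same equation. For each of these pairs, consider the divisor on which the two corresponding coordinates agree. The sum of these divisors has ideal sheaf isomorphic to $\mathcal O(-I')$. It is stable under $G''$, because $G$ is abelian, so it is defined over the fixed field $K''$ of $G''$. Consequently $\mathcal E\otimes\mathcal O(-I')$ comes from a sheaf of $D$-modules on $Z_{K''}$. Its cohomology groups are vector spaces over the division algebra $D_{K''}$, so its Euler characteristic is divisible by $16$.

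It follows from \eqref{E:euler} that $16$ divides $4m$, whence $m=4$.

$(3)$ By $(2)$, the conic $C_i$ has no $K$-point. So the function $z$ has one simple zero, with residue field $K(\sqrt{a_ic_i})$, and one simple pole, with residue field $K(\sqrt{c_i})$. Both points have degree $2$. The residue of $Q_i$ at each of them is the class of $c_i$. This is the class of $a_i$ at the zero, and it is trivial at the pole. There are no other residues.
\end{proof}

\section{Descent of quaternion algebras}\label{S:descent}

In this section we construct a quaternion algebra over a multiquadratic extension whose descent is governed by a given nonconstant separable polynomial $f\in k[T]$. We construct it together with a second quaternion algebra, which will be used in Section~\ref{S:involution}.

Let $B_0=\matr2(\ka)\otimes\matr2(\ka)$, with the orthogonal involution $\tau_0=\can\otimes\can$, where $\can$ is the canonical involution of a quaternion algebra. Its special orthogonal group $\SO$ is the image of $\SL_2\times\SL_2$ under $(g,g')\mapsto g\otimes g'$. Dividing by the scalars $\pm1$, we form the connected semisimple $\ka$-groups
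\[
J=\SO/\mu_2=\PGL_2\times\PGL_2\ \subseteq\ H=\Res_{M/\ka}(\SO_M)/\mu_2 .
\]
A $J$-torsor over a $\ka$-field $K$ amounts to a pair $(Q,Q')$ of $K$-quaternion algebras. Through the natural map $H\to\Res_{M/\ka}(J_M)$, an $H$-torsor over $K$ gives a pair of quaternion algebras over $K_M$. For the $H$-torsor induced from $(Q,Q')$ this pair is $(Q_{K_M},Q'_{K_M})$.

Let $V=H/J$, with base point $v_0$. Over $M$ it is the quotient of $\SO^{2^r}$ by the diagonal subgroup. Thus $V_M\simeq\SO_M^{2^r-1}$ is rational.

\begin{lem}\label{L:points}
Let $K$ be a $\ka$-field and $Q$ a $K$-quaternion algebra split by $K_M$. Then $(Q,Q)$ is the fibre of the $J$-torsor $H\to V$ at some point of $V(K)$.
\end{lem}

\begin{proof}
The fibres at points of $V(K)$ are the $J$-torsors that induce the trivial $H$-torsor. The map $g\mapsto g\otimes g$ defines a homomorphism $\PGL_2\to\SO$. Hence the composite of the diagonal $\PGL_2\to J$ with $J\to H$ factors through $\Res_{M/\ka}(\PGL_2)$. The image of $Q$ in $H^1(K,\Res_{M/\ka}(\PGL_2))=H^1(K_M,\PGL_2)$ is trivial by assumption.
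\end{proof}

Set $E=\ka[T]/(f)$ and $W=\Res_{E/\ka}(V_E)$. The group $H$ acts on $W$, and the diagonal map $V\to W$ is equivariant. We choose an embedding $H\subseteq\GL_N$ and define
\[
X_0=\GL_N/H,\qquad Y=\GL_N/J=\GL_N\times^HV,\qquad X=\GL_N\times^HW.
\]
These $\ka$-varieties are smooth and geometrically integral. The fibres of $Y\to X_0$ and $X\to X_0$ over the base point are $V$ and $W$, and the diagonal map extends to an $X_0$-morphism $\Delta\colon Y\to X$.

The variety $Y$ is stably rational over $\ka$. Indeed, by the no-name lemma \cite{CTSa} it is stably birational to the quotient of any generically free representation of $J$. Each factor $\PGL_2$ acts generically freely on pairs of $2\times2$ matrices, with rational quotient \cite{Pro}.

Let $\xi$ be the pull-back to $X$ of the $H$-torsor $\GL_N\to X_0$. It gives two Azumaya algebras $\mathcal B_1,\mathcal B_2$ of degree $2$ on $X_M$. We set
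\[
L=\ka(X),
\]
and we write $\xi_L,B_1,B_2$ for the generic fibres of $\xi,\mathcal B_1,\mathcal B_2$. Thus $L/k$ is regular, $L_M/L$ is a multiquadratic field extension of degree $2^r$, and $B_1,B_2$ are $L_M$-quaternion algebras.

\begin{lem}\label{L:division}
The algebra $B_1\otimes_{L_M}B_2$ is a division algebra.
\end{lem}

\begin{proof}
Let $K=\ka(x_1,\dots,x_4)$ with indeterminates $x_j$. Since $\GL_N$-torsors over fields are trivial, the pair $\bigl((x_1,x_2),(x_3,x_4)\bigr)$ is the fibre of $\GL_N\to Y$ at some $y\in Y(K)$. The fibre of $\mathcal B_1\otimes\mathcal B_2$ at $\Delta(y)$ is then a division algebra over $K_M$. If $B_1\otimes B_2$ had index at most $2$, then its class would be a quaternion class. By the specialisation maps, the same would hold for every fibre.
\end{proof}

\begin{thm}\label{T:descent}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $f$ has a root in $k$.
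\item $\xi_L$ is induced from a $J$-torsor.
\item $B_1\simeq Q\otimes_LL_M$ for some $L$-quaternion algebra $Q$.
\end{enumerate}
\end{thm}

\begin{proof}
A root of $f$ in $k$ defines an $H$-equivariant projection $W\to V$, hence an $X_0$-morphism $X\to Y$. This proves $(i\Rightarrow ii)$, and $(ii\Rightarrow iii)$ is clear.

Assume $(iii)$, and let $\theta\in\bBr(L)$ be the class of $Q$. Since $B_1$ extends to $X_M$, the class $\theta$ is regular on $X$. By Proposition~\ref{P:value}, every value $\theta(x)$ is a symbol, and its extension to $M$ is the class of $\mathcal B_1(x)$. As $\xi$ is trivial on $W$, the restriction $\theta|_W$ lies in $\N(\ka(W))$.

We first determine $\theta$ on the diagonal. Let $q\in\bBr(\ka(Y))$ be the class of the first quaternion algebra attached to the $J$-torsor $\GL_N\to Y$. Over $M$, both $q$ and $\Delta^*\theta$ become the class of $\Delta^*\mathcal B_1$. So their difference lies in $\N(\ka(Y))$, and Lemma~\ref{L:rational} gives
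\[
\Delta^*\theta=q+c\qquad\text{with }c\in\N(\ka).
\]
Since $q(v_0)=0$, we have $c=\theta(\Delta(v_0))$.

Next let $\Omega$ be the set of roots of $f$ in $k_s$, and let $\ka_s=\ka\otimes_kk_s$. Over $\ka_s$ we have $W=V^\Omega$. For $\omega\in\Omega$, let $p_\omega$ be the corresponding projection, and let $\iota_\omega\colon V\to V^\Omega$ be its section with all other coordinates equal to $v_0$. Put
\[
\theta_\omega=\iota_\omega^*(\theta|_W)-c\in\N(\ka_s(V)).
\]
Then $\theta_\omega(v_0)=0$. Proposition~\ref{P:additive}, followed by restriction to the diagonal, shows that over $\ka_s$
\begin{equation}\label{E:sum}
\theta|_W=c+\sum_{\omega\in\Omega}p_\omega^*\theta_\omega\qquad\text{and}\qquad\sum_{\omega\in\Omega}\theta_\omega=q|_V.
\end{equation}

Now take $K_0,K,C_i,Q_i$ as in Proposition~\ref{P:conics}. By Lemma~\ref{L:points} there are points $v_i\in V(K_0(C_i))$ such that $q(v_i)$ is the class of $Q_i$. We set
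\[
\rho_{i,\omega}=\delta_2\bigl(\theta_\omega(v_i)\bigr)\in R\qquad\text{for $i=1,2$ and $\omega\in\Omega$},
\]
where $\theta_\omega(v_i)$ is taken in $\N(K(C_i))$. By \eqref{E:sum} we have $\sum_\omega\rho_{i,\omega}=a_i$. Hence
\[
\sum_{\omega_1,\omega_2\in\Omega}\rho_{1,\omega_1}\wedge\rho_{2,\omega_2}=a_1\wedge a_2\neq0\quad\text{in }\textstyle\bigwedge^2R,
\]
and we can choose $\omega_1,\omega_2$ such that $\rho_{1,\omega_1}$ and $\rho_{2,\omega_2}$ are linearly independent.

An element $\gamma\in\Gal(k_s/k)$ acts on $K(C_i)=K_0(C_i)\otimes_kk_s$. It fixes $v_i$ and $v_0$, so it takes the point $\iota_\omega(v_i)$ of $W$ to $\iota_{\gamma\omega}(v_i)$. Since $\theta$ and $c$ are defined over $\ka$, it takes $\theta_\omega(v_i)$ to $\theta_{\gamma\omega}(v_i)$. Moreover $\gamma$ fixes $R$ and permutes the closed points of $(C_i)_K$, preserving their degrees. Therefore
\[
\rho_{i,\gamma\omega}=\rho_{i,\omega}.
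\]

Suppose that $f$ has no root in $k$. Then $\Gal(k_s/k)$ has no fixed point in $\Omega$. Replacing $\omega_2$ by a conjugate if necessary, we may assume that $\omega_1\neq\omega_2$. Let $w\in W(K(C_1\times C_2))$ have the coordinate $v_1$ at $\omega_1$, the coordinate $v_2$ at $\omega_2$, and $v_0$ elsewhere. By \eqref{E:sum},
\[
\theta(w)=\eta_1+\eta_2\qquad\text{with}\quad\eta_1=c+\theta_{\omega_1}(v_1),\quad\eta_2=\theta_{\omega_2}(v_2).
\]
Here $\delta_2(\eta_i)=\rho_{i,\omega_i}$. So $\theta(w)$ is not a symbol, by Proposition~\ref{P:nosymbol}. But every value of $\theta$ is a symbol. This contradiction proves $(i)$.
\end{proof}

\begin{rem}\label{R:basechange}
The construction commutes with any field extension $k'/k$, under which $L$ is replaced by $Lk'$. Hence the extension of $B_1$ to $(Lk')_M$ descends to $Lk'$ if and only if $f$ has a root in $k'$.
\end{rem}

\section{Construction of the algebra with involution}\label{S:involution}

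In this section we deduce the Main Theorem from Theorem~\ref{T:descent}. The link is that a total decomposition of a valued division algebra provides a descent of its residue algebra.

\begin{lem}\label{L:residue}
Let $(A,\s)$ be a totally decomposable $F$-algebra with involution such that $A$ is a division algebra, and let $v$ be a valuation on $A$ with $v\circ\s=v$. Let $(\overline A,\overline\s)$ be the residue algebra with its induced involution, and let $K$ be the residue field of $\Z(A)$. Assume that $K$ has characteristic different from $2$ and that $\overline\s$ is the identity on $\Z(\overline A)$. Then
\[
(\overline A,\overline\s)\simeq(A',\s')\otimes_K\Z(\overline A)
\]
for a totally decomposable $K$-algebra with involution $(A',\s')$ of the first kind.
\end{lem}

\begin{proof}
In each quaternion factor choose a quaternion basis of eigenvectors for the involution. The products of these elements form a $\Z(A)$-basis $(e_p)_{p\in P}$ of $A$. It is indexed by an $\mathbb F_2$-vector space $P$ with a nondegenerate alternating form $b$, in such a way that $e_0=1$ and
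\[
e_pe_q\in F^\times e_{p+q},\qquad e_pe_q=(-1)^{b(p,q)}e_qe_p,\qquad\s(e_p)=\pm e_p.
\]
For $x=\sum_px_pe_p$ with $x_p\in\Z(A)$ we have
\[
x_pe_p=\frac1{|P|}\sum_{q\in P}(-1)^{b(p,q)}e_qxe_q^{-1}.
\]
As $v(2)=0$, it follows that $v(x)=\min_pv(x_pe_p)$.

Let $P_0$ be the subspace of all $p$ with $v(e_p)\in v(\Z(A)^\times)$. For $p\in P_0$, let $f_p$ be the residue of a $\Z(A)$-multiple of $e_p$ of value $0$. By the formula for $v(x)$, the $f_p$ form a $K$-basis of $\overline A$. They satisfy $f_pf_q\in K^\times f_{p+q}$ and obey the same commutation rules as the $e_p$. The $K$-linear involution $\overline\s$ preserves each line $Kf_p$, so $\overline\s(f_p)=\pm f_p$.

Write $P_0=P_1\oplus P_2$, where $P_2$ is the radical of $b$ on $P_0$. The $f_p$ with $p\in P_2$ span $\Z(\overline A)$. Those with $p\in P_1$ span a $\overline\s$-stable $K$-subalgebra $A'$ with $\overline A=A'\otimes_K\Z(\overline A)$. A symplectic basis of $P_1$ decomposes $A'$ into $\overline\s$-stable $K$-quaternion algebras.
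\end{proof}

Let $k,f,n$ and the type be as in the Main Theorem, and take $r=n-2$. Let $\mathcal T$ be the twisted Laurent polynomial ring over $M$ in commuting variables $y_1,\dots,y_r$, where $y_i$ anticommutes with $\sqrt{a_i}$ and commutes with $\sqrt{a_j}$ for $j\neq i$. We give $\mathcal T$ the involution that fixes $M$ and all $y_i$. Depending on the type, we define $m$ and a $\ka$-algebra with involution $\mathcal T'$ as follows.
\begin{itemize}
\item Orthogonal type: $m=r$ and $\mathcal T'=\ka$.
\item Unitary type: $m=r+1$ and $\mathcal T'=\ka[y_{r+1}^{\pm1}]$, with $y_{r+1}\mapsto-y_{r+1}$.
\item Symplectic type: $m=r+2$, and $\mathcal T'$ is the Laurent polynomial ring over $\ka$ in two anticommuting variables $y_{r+1},y_{r+2}$, with $y_j\mapsto-y_j$.
\end{itemize}
Put $\mathcal S=B_0\otimes_\ka\mathcal T\otimes_\ka\mathcal T'$, with the product involution. This algebra is graded by $\zz^m$ according to the exponents of $y_1,\dots,y_m$. Its components are finite-dimensional over $\ka$, the component of degree $0$ is $B_0\otimes_\ka M$, and $\mathcal S_{\nu}\mathcal S_{-\nu}=\mathcal S_0$ for all $\nu\in\zz^m$.

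The elements $t_j=y_j^2$ are central and symmetric. Over $\ka(t_1,\dots,t_m)$, the algebra $\mathcal T$ becomes $\bigotimes_{i=1}^r(a_i,t_i)$ with a product of orthogonal involutions. The algebra $\mathcal T'$ becomes the base field, a quadratic field extension or a quaternion algebra, with its canonical involution. So $\mathcal S$ becomes a totally decomposable algebra with involution of the prescribed type and of capacity $2^{r+2}=2^n$.

The group $\Res_{M/\ka}(\SO_M)$ consists of isometries of $\mathcal S_0$ and acts on $\mathcal S$ by conjugation. This action factors through $H$. It preserves the grading, commutes with the involution and fixes the centre. We twist $\mathcal S\otimes_\ka L$ by the torsor $\xi_L$ of Section~\ref{S:descent} and obtain a graded $L$-algebra with involution $\mathcal A$. Finally we set
\[
F=L(t_1,\dots,t_m)\qquad\text{and}\qquad A=\mathcal A\otimes_{L[t_1^{\pm1},\dots,t_m^{\pm1}]}F,
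\]
with the induced involution $\s$. Twisting changes neither the type nor the capacity.

\begin{thm}\label{T:main}
The algebra $A$ is a division algebra, and $(A,\s)$ is totally decomposable if and only if $f$ has a root in $k$.
\end{thm}

\begin{proof}
The group $H$ acts on $\mathcal S_0$ through $\Res_{M/\ka}(J_M)$. Hence, as an algebra with involution,
\begin{equation}\label{E:residue}
\mathcal A_0\simeq(B_1,\can)\otimes_{L_M}(B_2,\can).
\end{equation}
This is a division algebra, by Lemma~\ref{L:division}. The equalities $\mathcal A_\nu\mathcal A_{-\nu}=\mathcal A_0$ hold, since they can be checked over an extension of $L$ that trivialises $\xi_L$. For nonzero $x\in\mathcal A_\nu$, it follows that $\mathcal A_{-\nu}x$ is a nonzero left ideal of $\mathcal A_0$, so $x$ has a left inverse. Thus a product of nonzero homogeneous elements is nonzero.

Order $\zz^m$ lexicographically. Then $\mathcal A$ is a domain, and the least degree of a nonzero component defines a valuation $v$ on it. Consequently $A$ is a division algebra and $v$ extends to $A$. We have $v\circ\s=v$, the residue algebra with involution is $\mathcal A_0$, and the residue field of $\Z(A)$ is $L$.

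Suppose that $f$ has a root in $k$. By Theorem~\ref{T:descent}, the torsor $\xi_L$ is induced from a pair $(Q,Q')$ of $L$-quaternion algebras. The group $J$ acts trivially on $\mathcal T\otimes\mathcal T'$, so
\[
\mathcal A\simeq\bigl((Q,\can)\otimes_L(Q',\can)\bigr)\otimes_\ka\mathcal T\otimes_\ka\mathcal T'.
\]
Hence $(A,\s)$ is totally decomposable.

Conversely, suppose that $(A,\s)$ is totally decomposable. By Lemma~\ref{L:residue}, the algebra with involution \eqref{E:residue} is extended from a totally decomposable $L$-algebra with involution, which is necessarily orthogonal of degree $4$. By \cite[(15.12)]{BOI}, the latter has the form $(Q,\can)\otimes(Q',\can)$ for $L$-quaternion algebras $Q,Q'$. Comparing Clifford algebras by means of \cite[(8.19)]{BOI}, we find
\[
B_1\times B_2\simeq Q_{L_M}\times Q'_{L_M}.
\]
So $B_1$ is extended from $Q$ or from $Q'$, and $f$ has a root in $k$ by Theorem~\ref{T:descent}.
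\end{proof}

The extension $F/k$ is finitely generated and regular. Carrying out the construction over an extension $k'$ of $k$ produces $Fk'$ and $(A,\s)_{Fk'}$. The Main Theorem is therefore Theorem~\ref{T:main}, applied over each $k'$.

\section{Consequences for invariants}\label{S:final}

In this last section we specialise the polynomial $f$ and make precise which criteria for decomposability are excluded. We fix an arbitrary field $k_0$ of characteristic different from $2$, a type of involution, and an integer $n\geq6$.

\begin{cor}\label{C:odd}
For each of the following properties there exist a field $F\supseteq k_0$ and an $F$-division algebra with involution $(A,\s)$, of the given type and of capacity $2^n$, that has this property and is not totally decomposable.
\begin{enumerate}[$(1)$]
\item It becomes totally decomposable over a cyclic extension of $F$ of a prescribed odd degree $\ell\geq3$.
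\item It becomes totally decomposable over a quadratic extension of $F$ and also over a cubic extension of $F$.
\end{enumerate}
\end{cor}

\begin{proof}
For $(1)$, let $k$ be the fixed field of the cyclic permutation of the variables in $k_0(x_1,\dots,x_\ell)$, and let $f=\prod_j(T-x_j)$. For $(2)$, let $k=k_0(x)$ and $f=(T^2-x)(T^3+xT+x)$. Apply the Main Theorem, and note that $[Fk':F]=[k':k]$ for finite extensions $k'/k$.
\end{proof}

\begin{cor}\label{C:invariants}
Let $(A,\s)$ be as in Corollary~\ref{C:odd}\,$(2)$, and let $\mathcal F$ be the class of finite extensions of $F$ over which it is totally decomposable.
\begin{enumerate}[$(1)$]
\item A quadratic form over $F$ that is hyperbolic over all fields in $\mathcal F$ is hyperbolic. The same holds for isotropy.
\item Let $\mathcal H$ be a functor from finite extensions of $F$ to abelian groups. Assume that there are homomorphisms $\mathcal H(F')\to\mathcal H(F)$ whose composites with $\mathcal H(F)\to\mathcal H(F')$ are multiplication by $[F':F]$ on $\mathcal H(F)$. Then an element of $\mathcal H(F)$ that vanishes over all fields in $\mathcal F$ is zero.
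\end{enumerate}
\end{cor}

\begin{proof}
Part $(1)$ is Springer's theorem for a cubic extension in $\mathcal F$. In $(2)$ the element is killed by $2$ and by $3$.
\end{proof}

Suppose that quadratic forms are attached to the algebras with involution of the given type and capacity, compatibly with scalar extension, and that they are hyperbolic on the totally decomposable ones. By $(1)$ they are all hyperbolic on $(A,\s)$ too. So no family of such forms, finite or infinite, can play the role of the discriminant Pfister form of \cite{BGT}.

Part $(2)$ applies to Galois cohomology with arbitrary coefficients, to quotients such as $H^3(F,\mu_2)/[A]\cdot H^1(F,\mu_2)$, and to Chow groups of varieties attached to $(A,\s)$. It also applies, step by step, to a sequence of invariants each of which is defined when its predecessors vanish. If the whole sequence vanishes on totally decomposable involutions, then it vanishes on $(A,\s)$. By Remark~\ref{R:basechange}, the same conclusions hold for the descent of quaternion algebras along multiquadratic extensions of any degree $2^r\geq16$.

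\begin{rem}
We do not claim that the bound $64$ is optimal, and our method says nothing about the capacities $8$, $16$ and $32$. Nor does it cover characteristic~$2$, or unitary involutions of inner type, that is, the decomposability of algebras without involution. In the proof of Theorem~\ref{T:main} the involution is what singles out the factor $B_1$ of the residue algebra.
\end{rem}

\end{document}
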